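# Serre fibrations with 3-manifold fibers: sections beyond ANR bases and a counterexample to Shchepin's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodskiy, Chigogidze and Shchepin proved that a Serre fibration of $LC^2$ compacta with 3-manifold fibers has local sections when its base is an ANR. This was a step toward Shchepin's conjecture that such fibrations are locally trivial. We extend their theorem to a class of bases containing all compact ANRs, all compact C-spaces, and their countable products. We also disprove the conjecture in dimensions 3 and 4. Every compact manifold of dimension at least 3 is the fiber of a Hurewicz fibration of compact ANRs that is nowhere locally trivial.

## 1. Introduction

Compacta are metric, and manifolds may have boundary. For a map $p\colon E\to B$, write $E_b=p^{-1}(b)$. A *$\tau$-homeomorphism* between fibers is one that moves every point less than $\tau$. A surjection $p$ is *completely regular* if, for each $b\in B$ and $\tau>0$, there is a $\tau$-homeomorphism $E_b\to E_{b'}$ for all $b'$ near $b$.

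### Previous results

**Shchepin's conjecture** ([BCS]; see also [DS]). *A Serre fibration with a locally arcwise connected metric base is locally trivial if all its fibers are homeomorphic to a fixed manifold of dimension $n\le4$.*

The conjecture holds for $n=1$; see [BCS]. Over a finite-dimensional compactum, every completely regular map of compacta with manifold fibers is locally trivial [DH, EK]. The restriction $n\le4$ comes from dimension-raising cell-like maps. These exist on manifolds of dimension at least 5 [Dr1, DW], but not on 3-manifolds [KW].

Hamstrom's work [Ha] and the Poincaré conjecture give the following fact, recorded in [BCS, §2].

**(H)** *A Serre fibration of $LC^2$ compacta whose fibers are homeomorphic to a fixed compact 3-manifold is completely regular.*

For $n=3$ and infinite-dimensional bases, the best local result I know is the following. Its version for completely regular maps is in [BCS0].

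**Theorem** ([BCS, Theorem 3.3]). *If $p\colon E\to B$ is as in (H) and $B$ is an ANR, then every section over a closed set extends over a neighborhood of that set.*

### New results

A compactum is a *C-space* if, for every sequence of open covers $\mathcal U_1,\mathcal U_2,\dots$, there are families $\mathcal V_i$ of pairwise disjoint open sets such that $\mathcal V_i$ refines $\mathcal U_i$ and $\bigcup_i\mathcal V_i$ is a cover. Countable-dimensional compacta are C-spaces. So are closed subsets and finite products of compact C-spaces [Ro].

Call a map of compacta *C-approximable* if it is a uniform limit of maps that factor through compact C-spaces. Call $B$ an *approximate C-space* if $\mathrm{id}_B$ is C-approximable. This class contains all compact C-spaces. It contains all compact ANRs, since they are $\varepsilon$-dominated by finite polyhedra. It is closed under retracts and countable products. For example, it contains $(S^3)^{\mathbb N}$, an $LC^2$ compactum that is neither an ANR nor a C-space.

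Call a map of compacta $p\colon E\to B$ a *fiberwise ANR* if, for some embedding $E\subset\ell_2$, there are a neighborhood $O$ of the graph $\{(p(y),y):y\in E\}$ in $B\times\ell_2$ and a map $\rho\colon O\to E$ such that
$$p\rho(b,y)=b\quad\text{on }O,\qquad \rho(p(y),y)=y\quad\text{for }y\in E.$$
This property has three standard consequences.

- By Dugundji's extension theorem, lifts defined on closed subsets of metrizable spaces extend over neighborhoods.
- The formula $\rho(\alpha(t),y)$ lifts paths $\alpha$ in small open subsets of $B$. So $p$ is a Hurewicz fibration, by Hurewicz's uniformization theorem.
- If $B$ is an ANR, so is $E$.

**Theorem A.** *Let $p\colon E\to B$ be a completely regular map of compacta whose fibers are 3-manifolds, for example any fibration as in (H).*

1. *Let $g\colon X\to B$ be C-approximable and let $A\subset X$ be closed. Every lift of $g|_A$ extends to a lift of $g$ over a neighborhood of $A$.*
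2. *If $B$ is an approximate C-space, then $p$ is a fiberwise ANR. In particular, sections over closed sets extend over neighborhoods, and $p$ is a Hurewicz fibration.*

Theorem A contains the theorem of [BCS]. For ANR bases it can also be deduced from [BCS0] by a pull-back, so the new content concerns non-ANR bases. For 3-manifold fibers over approximate C-spaces, part 2 answers the Hurewicz Fibration Problem of [Dr3]. That problem asks whether completely regular maps with manifold fibers are Hurewicz fibrations.

The second theorem shows that these conclusions cannot be strengthened to local triviality, even over the Hilbert cube $Q$.

**Theorem B.** *Let $M$ be a nonempty compact manifold of dimension $n\ge3$. There are a compact ANR $E$ and a map $p\colon E\to Q$ such that:*

1. *$p$ is completely regular and every fiber is homeomorphic to $M$;*
2. *$p$ is a fiberwise ANR, hence a Hurewicz fibration and a Serre fibration;*
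3. *$p$ is not trivial over any nonempty open subset of $Q$.*

*In particular, Shchepin's conjecture is false for $n=3$ and $n=4$.*

For $n=3$, this example satisfies every hypothesis of the theorem of [BCS]. I do not settle the conjecture for $n=2$, or the section problem over a completely arbitrary compactum.

### Sources of the methods

Theorem A combines the asphericity of non-separating subsets of $\mathbb R^3$, used in [KW, DS, BCS], with a nerve induction of the kind used in selection theory for C-spaces [Us].

For Theorem B, we construct a family of wild Cantor sets in the fibers such that every continuous real function on $E$ is constant on one of them. A local trivialization would then put a wild Cantor set in a hyperplane, which is impossible. The ingredients are Bing's shrinking argument [Bi], Blankinship's product construction [Bl], and Gromov's Borsuk–Ulam theorem for binary trees [Gr, Me]. Related obstructions for Cantor set and Hilbert cube fibers appear in [Dr2, TW].

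## 2. Proof of Theorem A

Embed $E$ in $\ell_2$. Write $O(S,t)$ for the open $t$-neighborhood in $\ell_2$ of a set or point $S$.

A *cell* in $E_b$ is an open subset homeomorphic to $\mathbb R^3$ or to a closed half-space, whose complement in the component of $E_b$ containing it is connected. Small coordinate balls and half-balls are cells.

For every $\tau>0$ there is $\eta>0$ such that the following hold for all $b$.

- **(U1)** If $d(b,b')<\eta$, there is a $\tau$-homeomorphism $E_{b'}\to E_b$.
- **(U2)** There is a map $O(E_b,\eta)\to E_b$ that moves points less than $\tau$.
- **(U3)** Every subset of $E_b$ of diameter less than $\eta$ lies in a cell of diameter less than $\tau$.

Indeed, (U2) and (U3) hold for a single compact manifold, and small homeomorphisms transfer them to nearby fibers. Compactness of $B$ makes all three statements uniform. In the same way, there is $c>0$ such that every component of every fiber has diameter greater than $10c$.

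### Aspherical hulls

Call an open set $S\subset E_b$ *small* if it lies in a cell $D$ of diameter less than $c$. Let $N$ be the component of $E_b$ containing $D$. The connected set $N\setminus D$ has diameter greater than $8c$. Let $L$ be the component of $N\setminus S$ containing it, and put
$$\widehat S=N\setminus L\subset D.$$
Every component of $E_b\setminus S$ has diameter either less than $c$ or greater than $8c$. The open set $\widehat S$ is the union of $S$ and the components of the first kind. Hence it does not depend on $D$.

**Lemma 2.1.** *Let $S\subset E_b$ and $S'\subset E_{b'}$ be small.*

1. *Every map from a sphere of dimension at least 2 to $\widehat S$ is null-homotopic.*
2. *If a $c$-homeomorphism $h\colon E_b\to E_{b'}$ satisfies $h(S)\subset S'$, then $h(\widehat S)\subset\widehat{S'}$.*
3. *A path in $E_b$ that starts in $\widehat S$ either meets $S$ or stays in $\widehat S$.*

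*Proof.* (1) The manifold $\widehat S$ is homotopy equivalent to its interior, which is an open subset of $D\setminus\partial E_b\cong\mathbb R^3$. A PL 2-sphere in this interior bounds a ball in $\mathbb R^3$. The connected set $L$ misses the sphere and is not contained in the ball, so it misses the ball. By the sphere theorem, each component of the interior has $\pi_2=0$. Its universal cover is a noncompact 3-manifold, so it has no homology in degrees at least 3. By the Hurewicz theorem, all higher homotopy groups vanish.

(2) Suppose $x\in\widehat S$ and $h(x)\notin S'$. The component of $h(x)$ in $E_{b'}\setminus S'$ lies in the image of the component of $x$ in $E_b\setminus S$. Its diameter is therefore less than $3c$, so it lies in $\widehat{S'}$.

(3) A path that misses $S$ stays in one component of $E_b\setminus S$. ∎

By (U3), there are $t_*>0$ and a continuous nondecreasing function $\mu\colon[0,\infty)\to[0,\infty)$, with $\mu(0)=0$ and $\mu(t)\ge t$, that have the following property. For $0<t\le t_*$, every nonempty set $E_b\cap O(y,t)$ lies in a cell of diameter less than $c$ contained in $O(y,\mu(t))$. For such $t$ define
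$$W(b,y,t)=\widehat{E_b\cap O(y,t)}\ \subset\ E_b\cap O(y,\mu(t)).$$
These sets increase with $t$. If $\mu(t)\le t'\le t_*$, then the inclusion of a nonempty $W(b,y,t)$ in $W(b,y,t')$ factors through a cell, so it is null-homotopic.

**Lemma 2.2.** *For every $\tau>0$ there are $\eta\in(0,\tau)$ and maps $r_b$ from neighborhoods of $E_b$ to $E_b$, moving points less than $\tau$, with the following property. If*
$$d(b,b')<\eta,\qquad |y-y'|<\eta,\qquad t'+\tau\le t\le t_*,$$
*then $r_b$ is defined on $O(W(b',y',t'),\eta)$ and maps it into $W(b,y,t)$.*

*Proof.* By (U3), choose $\kappa<\min(c,\tau/4)$ so that any two points of a fiber at distance less than $3\kappa$ are joined in that fiber by a path of diameter less than $\tau/2$. By (U2), choose $\lambda<\kappa$ and maps $r_b\colon O(E_b,2\lambda)\to E_b$ that move points less than $\kappa$. By (U1), choose $\eta<\lambda$ so that $d(b,b')<\eta$ gives a $\lambda$-homeomorphism $h\colon E_{b'}\to E_b$.

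Let $x\in W(b',y',t')$ and $|v-x|<\eta$. Lemma 2.1(2) gives $h(x)\in W(b,y,t'+\tau/2)$. Also $|v-h(x)|<2\lambda$, so $r_b(v)$ is defined and is within $3\kappa$ of $h(x)$. Join $h(x)$ to $r_b(v)$ in $E_b$ by a path of diameter less than $\tau/2$. By Lemma 2.1(3), $r_b(v)$ lies in $W(b,y,t'+\tau/2)$ or in $E_b\cap O(y,t'+\tau)$. Both sets lie in $W(b,y,t)$. ∎

### Improving approximate lifts

Put $\nu=\mu\circ\mu\circ\mu$, and fix $\delta>0$ with $\mu(\mu(\delta))<t_*$. Given maps $g\colon X\to B$ and $f\colon X\to\ell_2$, define
$$e_f(x)=\operatorname{dist}(f(x),E_{g(x)}).$$
This function is continuous by (U1).

**Proposition 2.3.** *Suppose $g$ is C-approximable and $e_f<\delta$. For every $\varepsilon>0$ there is a map $f'\colon X\to\ell_2$ such that, pointwise,*
$$e_{f'}<\varepsilon,\qquad |f'-f|<\nu(e_f)+\varepsilon.$$

*Proof.* First suppose that $X$ is a C-space. For $\gamma>0$ define functions on $X$ by
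$$t_0=e_f+\gamma,\qquad t_1=\mu(t_0+\gamma),\qquad t_2=\mu(t_1+\gamma),\qquad t_j=t_2\quad(j>2).$$
Take $\gamma$ so small that $t_2+\gamma\le t_*$. Put $\tau_1=\gamma/4$. Inductively, let $\eta_i<\tau_i$ be given by Lemma 2.2 for $\tau_i$, and put $\tau_{i+1}=\eta_i/4$.

Since $X$ is a compact C-space, it has a finite cover $\mathcal V_1\sqcup\dots\sqcup\mathcal V_k$ by nonempty open sets such that:

- the members of $\mathcal V_i$ are pairwise disjoint;
- each of $g,f,t_0,t_1,t_2$ varies by less than $\eta_i/2$ on every member of $\mathcal V_i$.

Let $K$ be the nerve, and give the vertices from $\mathcal V_i$ the color $i$. The vertices of a simplex have distinct colors. Call the one of least color its *apex*.

For a vertex $v$ of color $i$, choose a point $x_v$ in the corresponding open set and put
$$W_j(v)=W\bigl(g(x_v),f(x_v),t_j(x_v)+4\tau_i\bigr).$$
Then $W_0(v)\ne\emptyset$ and $W_j(v)\subset W_{j+1}(v)$. Every $j$-sphere in $W_j(v)$ is null-homotopic in $W_{j+1}(v)$. For $j=0,1$, this follows from $\mu(t_j+4\tau_i)\le t_{j+1}$. For $j\ge2$, it is Lemma 2.1(1).

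We construct $\phi\colon K\to\ell_2$ such that
$$\phi(\sigma)\subset O(W_j(v),\tau_i)\tag{2.1}$$
for every $j$-simplex $\sigma$ whose apex $v$ has color $i$. Let $K_i$ be the subcomplex spanned by the vertices of color at least $i$. We use descending induction on $i$, starting from $K_{k+1}=\emptyset$.

The complex $K_i$ is obtained from $K_{i+1}$ by attaching one cone $v*L_v$, with $L_v\subset K_{i+1}$, for each vertex $v$ of color $i$. These cones meet only inside $K_{i+1}$, so we treat them separately. Let $r=r_{g(x_v)}$ be the map of Lemma 2.2 for $\tau_i$.

Let $\sigma$ be a $j$-simplex of $L_v$, with apex $v'$ of color $i'>i$. The open sets corresponding to $v$ and $v'$ meet. Hence the values of $g,f,t_j$ at $x_v$ and $x_{v'}$ differ by less than $\eta_i$. Moreover $4\tau_{i'}\le\eta_i$, so
$$t_j(x_{v'})+4\tau_{i'}+\tau_i\le t_j(x_v)+4\tau_i.$$
By (2.1) and Lemma 2.2, $r\phi(\sigma)\subset W_j(v)$.

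We can therefore extend $r\phi|_{L_v}$, skeleton by skeleton, to a map $\psi$ on the cone with $\psi(v)\in W_0(v)$ and $\psi(v*\sigma)\subset W_{j+1}(v)$ for each $j$-simplex $\sigma$ of $L_v$. On the outer half of the cone, define $\phi$ by the straight-line homotopy from $\phi|_{L_v}$ to $r\phi|_{L_v}$. On the inner half, use $\psi$. Since $r$ moves points less than $\tau_i$, condition (2.1) holds. This completes the induction.

Let $f'$ be the composite of $\phi$ with a canonical map $X\to K$. Given $x\in X$, let $v$ be the apex of the carrier of its image in $K$. Then $x$ lies in the open set corresponding to $v$. By (2.1),
$$\operatorname{dist}(f'(x),E_{g(x_v)})<\gamma,\qquad d(g(x),g(x_v))<\gamma,$$
$$|f'(x)-f(x)|<2\gamma+\mu(t_2(x)+2\gamma).$$
As $\gamma\to0$, the last bound converges uniformly to $\nu(e_f(x))$. Together with (U1), this proves the proposition when $X$ is a C-space.

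In general, approximate $g$ by $g'\circ a$, where $a\colon X\to Y$ and $Y$ is a compact C-space. Approximate $f$ by a map $f_N$ into a subspace $\mathbb R^N\subset\ell_2$. The compactum
$$X'=(a,f_N)(X)\subset Y\times\mathbb R^N$$
is a C-space. Apply the case already proved to the maps $(y,u)\mapsto g'(y)$ and $(y,u)\mapsto u$ on $X'$, with $\varepsilon/2$ in place of $\varepsilon$. Compose the result with $(a,f_N)$. By (U1) and the uniform continuity of $\nu$ on $[0,\delta]$, this composite works when the approximations are close enough. ∎

**Proof of Theorem A(1).** Extend the given lift to a map $f_0\colon X\to\ell_2$. Replace $X$ by a compact neighborhood of $A$ on which $e_{f_0}<\delta$. The restriction of $g$ is still C-approximable. Choose $0<\varepsilon_k<\delta/2$ with
$$\sum_k\bigl(\varepsilon_k+\nu(2\varepsilon_k)\bigr)<\infty.$$

Suppose that $f_{k-1}=f_0$ on $A$ and $e_{f_{k-1}}<\delta$. Apply Proposition 2.3 to $f_{k-1}$ and $\varepsilon_k$, obtaining $f'$. On $A$ we have $|f_0-f'|<\varepsilon_k$. Extend $(f_0-f')|_A$ to a map of $X$ into the open $\varepsilon_k$-ball, and add this extension to $f'$. The resulting map $f_k$ equals $f_0$ on $A$ and satisfies
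$$e_{f_k}<2\varepsilon_k,\qquad |f_k-f_{k-1}|<\nu(e_{f_{k-1}})+2\varepsilon_k.$$
The maps $f_k$ converge uniformly to the required lift. ∎

**Proof of Theorem A(2).** The closed convex hull $Y$ of $E$ is a compact retract of $\ell_2$. The projection $B\times Y\to B$ is C-approximable because $\mathrm{id}_B$ is. Apply part 1 to the lift $(p(y),y)\mapsto y$ on the graph. Precomposing the extension with the retraction $B\times\ell_2\to B\times Y$ gives $\rho$. ∎

## 3. A family of Bing-type decompositions

### The pattern

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\mathbb D\subset\mathbb C$ be the closed unit disk, and put $T=\mathbb T\times\mathbb D$. Write $R_\alpha(x,z)=(x+\alpha,z)$. Consider the smooth simple closed curve
$$\gamma(s)=\bigl(2\cos s,\ \tfrac12e^{i\cos s}\sin s\bigr),\qquad s\in\mathbb T.$$
Lift $\gamma$ and $R_\pi\gamma$ to $\mathbb R\times\mathbb D$ and apply the diffeomorphism $(x,z)\mapsto(x,e^{-ix/2}z)$. The lifts become the ellipses
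$$s\longmapsto\bigl(k\pi+2\cos s,\ \tfrac12(-i)^k\sin s\bigr),\qquad k\in\mathbb Z.$$
They are pairwise disjoint. Consecutive ones lie in perpendicular planes and have linking number $\pm1$.

Choose a thin tubular neighborhood $\varphi\colon T\to\operatorname{int}T$, with $\varphi(s,0)=\gamma(s)$, so that $\varphi(T)$ and $R_\pi\varphi(T)$ are disjoint. The map $\varphi$ is null-homotopic, since it lifts to $\mathbb R\times\mathbb D$.

**Lemma 3.1.** *The three boundary tori of $X=T\setminus\operatorname{int}(\varphi(T)\cup R_\pi\varphi(T))$ are $\pi_1$-injective in $X$.*

*Proof.* A smooth sphere in $\operatorname{int}X$ bounds a ball in $T$. If a lift of this ball contained one ellipse, then by linking it would contain both neighboring ellipses, and hence all of them. This contradicts compactness. So the ball lies in $X$, and $X$ is irreducible.

A connected, orientable, irreducible 3-manifold with a compressible boundary torus is a solid torus. Since $X$ has three boundary components, they are incompressible. The loop theorem finishes the proof. ∎

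### Iterating the pattern

Put $m=n-2$ and $V=\mathbb T^m\times\mathbb D$. This $n$-manifold embeds in $\mathbb R^n$. For $l\ge1$, let $j(l)\in\{1,\dots,m\}$ be congruent to $l$ modulo $m$. Define
$$\varphi_{l,\alpha}\colon V\to\operatorname{int}V$$
to be $R_\alpha\varphi$ on the product of the $j(l)$-th circle with $\mathbb D$, and the identity on the other circles.

A *word* is a finite binary word, and $w|k$ is the initial segment of $w$ of length $k$. Put $\Omega=\{0,1\}^{\mathbb N}$, and let $\Omega_w$ be the set of sequences beginning with $w$.

Let $\Theta$ be the compact space of all functions $a$ from nonempty words to $\mathbb T$ such that
$$a_{w1}=a_{w0}+\pi\quad\text{for every word }w.$$
For $a\in\Theta$ and $|w|=l$, put
$$\varphi_w^a=\varphi_{1,a_{w|1}}\circ\dots\circ\varphi_{l,a_{w|l}},\qquad V_w^a=\varphi_w^a(V).$$
The sets $V_{w0}^a$ and $V_{w1}^a$ are disjoint and lie in $\operatorname{int}V_w^a$. For $\omega\in\Omega$, put
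$$C_\omega^a=\bigcap_lV_{\omega|l}^a,\qquad C^a=\bigcup_\omega C_\omega^a=\bigcap_l\bigcup_{|w|=l}V_w^a.$$

**Lemma 3.2.** *For every $a\in\Theta$ and every word $v$, some loop in $\operatorname{int}V_v^a\setminus C^a$ is null-homotopic in $\operatorname{int}V_v^a$ but not in $\operatorname{int}V_v^a\setminus C^a$.*

*Proof.* Take a meridian $\varphi_v^a(\{x\}\times\partial\mathbb D)$, pushed slightly inward. It bounds a disk in $\operatorname{int}V_v^a$.

By compactness, a null-homotopy missing $C^a$ would lie in $V_v^a\setminus\bigcup_{|w|=l}\operatorname{int}V_w^a$ for some $l>|v|$. This space consists of copies of $X\times\mathbb T^{m-1}$, glued in a tree pattern along boundary components. These components are $\pi_1$-injective by Lemma 3.1. By van Kampen's theorem, $\pi_1(\partial V_v^a)$ injects into the fundamental group of the union. The meridian is nontrivial in $\pi_1(\partial V_v^a)$, so no such null-homotopy exists. ∎

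The next lemma is Bing's shrinking argument, run in each circle direction.

**Lemma 3.3.** *For all $a$, $v$ and $\varepsilon>0$, there is a homeomorphism of $V_v^a$, fixed on the boundary, that takes each $C_\omega^a$ with $\omega\in\Omega_v$ to a set of diameter less than $\varepsilon$.*

*Proof.* Let $k=(k_1,\dots,k_m)$ be a tuple of nonnegative integers. Cut the $j$-th circle into $2k_j$ consecutive closed arcs, leaving it whole if $k_j=0$. This divides $\mathbb T^m\times\{0\}$ into boxes. Say that a map $F\colon V\to V$ has *type $k$* if the cuts can be chosen so that the image of every box has diameter less than $\varepsilon$. Every map has some type, and having a given type is an open condition.

*Claim.* Suppose $F$ has type $k$. Fix $l$ and $\alpha$, and put $j=j(l)$. There is a homeomorphism $h$ of $V$, fixed on $\partial V$, such that both
$$Fh\varphi_{l,\alpha}\quad\text{and}\quad Fh\varphi_{l,\alpha+\pi}$$
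have the type obtained from $k$ by replacing $k_j$ with $\max(k_j-1,0)$. If $k=0$, we can also arrange that both maps have images of diameter less than $\varepsilon$.

For a monotone degree-one map $\lambda\colon\mathbb T\to\mathbb T$, put
$$\Lambda(x,z)=(x_1,\dots,\lambda(x_j),\dots,x_m,0).$$
On any compact subset of $\operatorname{int}V$, this is a uniform limit of homeomorphisms of $V$ fixed on $\partial V$. To see this, approximate $\lambda$ by a homeomorphism, taper it to the identity in a boundary collar, and squeeze $\mathbb D$ radially. So it suffices to prove the claim with some $\Lambda$ in place of $h$.

If $k_j=0$, take $\lambda=\mathrm{id}$. This also proves the assertion for $k=0$.

Otherwise, let $I_0$ be the union of the first $k_j$ arcs, and $I_1$ the union of the others. The cores $R_\alpha\gamma$ and $R_{\alpha+\pi}\gamma$ project onto the arcs $J_0=[\alpha-2,\alpha+2]$ and $J_1=J_0+\pi$. Choose $\lambda$ to collapse each of the two components of $J_0\cap J_1$, with $\lambda(J_r)=I_r$ for $r=0,1$. The loop
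$$s\longmapsto\lambda(\alpha+r\pi+2\cos s)$$
runs monotonically through $I_r$ and back. If $k_j=1$, it stays in one old arc. If $k_j\ge2$, it visits the two end arcs once each and the other $k_j-2$ arcs twice each. Its domain can then be cut into $2k_j-2$ arcs, each mapped into one old arc. The other circle coordinates are unchanged. This proves the claim.

We now construct homeomorphisms $H$ of $V_v^a$ level by level, starting with the identity at level $|v|$. Suppose the maps $H\varphi_w^a$ have a common type, for all words $w$ of length $l-1$ that extend $v$. Apply the claim to each of them with $\alpha=a_{w0}$, obtaining $h_w$. Precompose $H$ with the homeomorphism that equals $\varphi_w^ah_w(\varphi_w^a)^{-1}$ on each $V_w^a$ and is the identity elsewhere. The maps at level $l$ then have the reduced type.

The index $j(l)$ cycles through all directions, so the type becomes $0$ after finitely many levels. One level later, all the sets $H(V_w^a)$ have diameter less than $\varepsilon$. ∎

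### Symmetry

Let $\Gamma$ be the compact group of automorphisms of the rooted tree of words. It acts on $\Omega$, and it acts on $\Theta$ on the right by $(ag)_w=a_{gw}$. By definition,
$$\varphi_w^{ag}=\varphi_{gw}^a,\qquad C_\omega^{ag}=C_{g\omega}^a.$$
Hence the collection $\{C_\omega^a\}_{\omega\in\Omega}$ depends only on the class $[a]$ in the compactum
$$P=\Theta/\Gamma.$$

The following is a limiting form of Gromov's Borsuk–Ulam theorem.

**Lemma 3.4.** *Let $u\colon\Theta\times\Omega\to\mathbb R$ be continuous, with $u(ag,\omega)=u(a,g\omega)$ for all $g\in\Gamma$. Let $a^0\in\Theta$ and let $v$ be a word. There is $a\in\Theta$, differing from $a^0$ only on proper extensions of $v$, such that $u(a,\cdot)$ is constant on $\Omega_v$.*

*Proof.* By restricting to the subtree rooted at $v$ and the automorphisms supported on it, we may assume that $v$ is empty.

Let $\bar u_w(a)$ be the mean of $u(a,\cdot)$ over $\Omega_w$ for the fair coin-tossing measure. For $r=0,1$, put $\Phi_{wr}=\bar u_{wr}-\bar u_w$. These continuous functions satisfy
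$$\Phi_{w1}=-\Phi_{w0},\qquad \Phi_w(ag)=\Phi_{gw}(a).$$

Fix $l\ge1$ and put $d=2^l-1$. The set
$$\Theta_l=\{a\in\Theta: a_{w0}=0\text{ whenever }|w|\ge l\}$$
is a $d$-torus. The group $\Gamma_l$ of automorphisms that change only the first $l$ letters has order $2^d$ and preserves $\Theta_l$. It acts freely. Indeed, a shortest word moved by $g\ne1$ is sent to its sibling, so the corresponding coordinate changes by $\pi$.

Let $L$ be the $d$-dimensional representation of $\Gamma_l$ consisting of the real functions $y$ on nonempty words of length at most $l$ with $y_{w1}=-y_{w0}$. Equivariant maps $\Theta_l\to L$ are the sections of a rank-$d$ vector bundle over the closed $d$-manifold $\Theta_l/\Gamma_l$.

The equivariant map $a\mapsto(\sin a_w)_w$ has exactly $2^d$ zeros, all nondegenerate. They form one orbit, so the corresponding section has a single transverse zero. The top Stiefel–Whitney class of the bundle is therefore nonzero, and every continuous section vanishes somewhere.

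Thus the functions $\Phi_w$ with $1\le|w|\le l$ have a common zero. By compactness of $\Theta$, all the $\Phi_w$ have a common zero $a$. All the means $\bar u_w(a)$ are then equal, so the continuous function $u(a,\cdot)$ is constant. ∎

We also need a standard fact.

**Lemma 3.5.** *Let $G\subset\mathbb R^n$ be open, where $n\ge3$. Let $Z\subset G$ be a Cantor set contained in a hyperplane. Every loop in $G\setminus Z$ that is null-homotopic in $G$ is null-homotopic in $G\setminus Z$.*

*Proof.* We may take the hyperplane to be $\Pi=\{x_n=0\}$. Approximate the null-homotopy by a PL map $f\colon\mathbb D\to G$ that sends no vertex into $\Pi$. Then $Y=f^{-1}(\Pi)$ is a polyhedron of dimension at most 1.

Since $\dim Z=0$ and $\dim\Pi\ge2$, the set $Z$ is nowhere dense in $\Pi$ and separates no connected open subset of $\Pi$. So $f|_Y$ can be approximated by a map $f'\colon Y\to\Pi\setminus Z$. Extend $f'-f|_Y$ to a small map $\mathbb D\to\Pi$ and add it to $f$. The last coordinate is unchanged, so the new disk misses $Z$. If all the changes are small, the disk lies in $G$ and its boundary is homotopic in $G\setminus Z$ to the original loop. ∎

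## 4. Proof of Theorem B

### The construction

Choose the following data:

- pairwise disjoint open sets $U_k\cong\mathbb R^n$ in $M$, for $k\ge1$, with diameters tending to 0;
- embeddings $\iota_k\colon V\to U_k$;
- embeddings $\beta_k\colon P\to Q$ such that every nonempty open subset of $Q$ contains some $\beta_k(P)$.

The last choice is possible because $Q$ has a countable base and each nonempty open subset contains a copy of $Q$.

Let $q\colon Q\times M\to E$ be the quotient map that collapses each set
$$\{\beta_k[a]\}\times\iota_k(C_\omega^a)$$
to its own point. Any two of these sets are equal or disjoint.

For fixed $k$, the pairs of points lying in a common such set form a compactum. Indeed, they are the image of the compact set $\{(a,\omega,x,x'):x,x'\in C_\omega^a\}$. As $k\to\infty$, these compacta approach the diagonal. Hence the equivalence relation is closed, and $E$ is a compactum.

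Embed $E$ in $\ell_2$. Let $p\colon E\to Q$ be the induced projection, and write $q_b=q(b,\cdot)\colon M\to E_b$. When $k$ is fixed, we omit $\beta_k$ and $\iota_k$ from the notation. For each fixed $k$,
$$\sup_{a\in\Theta,\ |w|=l}\operatorname{diam}q_{[a]}(V_w^a)\longrightarrow0\qquad(l\to\infty).\tag{4.1}$$
Otherwise, passing to convergent subsequences of parameters, words and points would give two points of one $C_\omega^a$ with different images under $q_{[a]}$.

### Fibers and complete regularity

We use Bing's shrinking criterion [Da, §5]. It says that a surjection $f\colon X\to Y$ of compacta is a uniform limit of homeomorphisms if, for every $\varepsilon>0$, some homeomorphism $h$ of $X$ satisfies
$$d(fh,f)<\varepsilon,\qquad \operatorname{diam}h(f^{-1}(y))<\varepsilon\quad\text{for all }y\in Y.$$

Fix $b$ and $\varepsilon$. Only finitely many $k$ satisfy both $b\in\beta_k(P)$ and $\operatorname{diam}U_k\ge\varepsilon$. For each of them, write $b=[a]$. By (4.1), choose a level $l$ at which all the sets $q_b(V_w^a)$ have diameter less than $\varepsilon$. Apply Lemma 3.3 inside each of these $V_w^a$, and extend by the identity. This verifies the criterion for $q_b$.

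Thus $q_b$ is a uniform limit of homeomorphisms $M\to E_b$. If $b'$ is near $b$, then $q_{b'}$ is uniformly near $q_b$. Choose homeomorphisms $h_b$ and $h_{b'}$ close to $q_b$ and $q_{b'}$. Then $h_{b'}h_b^{-1}\colon E_b\to E_{b'}$ moves points only slightly. This proves part 1.

### Failure of local triviality

Suppose $p$ is trivial over a nonempty open set $U\subset Q$. Then there is a map $F\colon p^{-1}(U)\to M$ that is a homeomorphism on each fiber. Fix $k$ with $\beta_k(P)\subset U$.

Let $z(a,\omega)$ be the point $q_{[a]}(C_\omega^a)$. The map $z\colon\Theta\times\Omega\to E$ is continuous by (4.1). It is injective in $\omega$ and satisfies $z(ag,\omega)=z(a,g\omega)$.

Fix a point $z_0=z(a^0,\omega^0)$. Its neighborhood $q_{[a^0]}(\operatorname{int}V)$ in the fiber is locally Euclidean off a Cantor set. A nonempty open part of the boundary of an $n$-manifold cannot lie in a Cantor set. So $z_0$ is an interior point of its fiber.

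Choose a chart $\psi$ of $M$ around $F(z_0)$. Choose a continuous function $\tilde u\colon E\to\mathbb R$ and a neighborhood $N$ of $z_0$ such that $\psi F$ is defined on $N$ and has last coordinate $\tilde u$ there.

Apply Lemma 3.4 to $u=\tilde u\circ z$, the parameter $a^0$, and the word $v=\omega^0|l$ for a large $l$. The resulting parameter $a$ agrees with $a^0$ on all words of length at most $l$. So it is close to $a^0$, and $V_v^a=V_v^{a^0}$. By (4.1) and the uniform continuity of $q$, for large $l$ we have
$$q_{[a]}(V_v^a)\subset N.$$

Put
$$G=\psi Fq_{[a]}(\operatorname{int}V_v^a),\qquad Z=\psi F\bigl(z(\{a\}\times\Omega_v)\bigr).$$
Since $\operatorname{int}V_v^a$ is saturated for $q_{[a]}$, the set $G$ is open in $\mathbb R^n$. By the choice of $a$, the Cantor set $Z$ lies in a hyperplane. The map $\psi Fq_{[a]}$ takes $\operatorname{int}V_v^a\setminus C^a$ homeomorphically onto $G\setminus Z$.

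Lemma 3.2 now gives a loop in $G\setminus Z$ that is null-homotopic in $G$ but not in $G\setminus Z$. This contradicts Lemma 3.5 and proves part 3.

### The fibration property

**Lemma 4.1.** *For every $\varepsilon>0$ there is a homotopy $H_t\colon Q\times M\to M$ such that $H_0(b,x)=x$, the map $H_1$ is constant on each collapsed set, and*
$$|q(b,H_t(b,x))-q(b,x)|<\varepsilon\quad\text{for all }b,x,t.\tag{4.2}$$

*Proof.* We work in each $U_k$ separately, with values in $U_k$ and with compact support there. Since $\operatorname{diam}U_k\to0$, the resulting homotopies combine continuously.

For all large $k$, every set $q_b(U_k)$ has diameter less than $\varepsilon$. For these $k$, use a compactly supported homotopy of $U_k$, independent of $b$, that crushes a ball containing $\iota_k(V)$ to a point.

Fix one of the remaining $k$. By (4.1), choose $l\ge1$ so that all the sets $q_{[a]}(V_w^a)$ with $|w|=l$ have diameter less than $\varepsilon$. For $r\ge1$, put
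$$Y_r=\{([a],x):x\in V_w^a\text{ for some }w\text{ with }|w|=r\}\subset P\times V.$$
At a point of $Y_r$, the angles $\alpha_i=a_{w|i}$ for $i\le r$ and the coordinate $\xi_r=(\varphi_w^a)^{-1}(x)$ do not depend on the representative $a$. They are continuous because $Y_r$ is a quotient of the compactum $\Theta\times\{0,1\}^r\times V$. On $Y_{l+m}$ we have
$$\xi_l=\varphi_{l+1,\alpha_{l+1}}\circ\dots\circ\varphi_{l+m,\alpha_{l+m}}(\xi_{l+m}).$$

Insert a fixed null-homotopy of $\varphi\colon T\to T$ into each of these $m$ factors. Together the factors involve all $m$ circles. So this deforms $\xi_l|_{Y_{l+m}}$ to a map that depends only on the angles. By Borsuk's homotopy extension theorem, the deformation extends to a homotopy $\xi^t\colon Y_l\to V$ of $\xi_l$ that is stationary on $\xi_l^{-1}(\partial V)$.

For $x\in V_w^a$ with $|w|=l$, put
$$H_t([a],x)=\varphi_w^a\bigl(\xi^t([a],x)\bigr),$$
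and put $H_t([a],x)=x$ elsewhere. This is continuous, since $Y_l$ is closed and $Y_l\setminus\xi_l^{-1}(\partial V)$ is open in $P\times V$. It maps each $V_w^a$ of level $l$ into itself, so (4.2) holds over $P$. The map $H_1$ is constant on each $\{[a]\}\times C_\omega^a$.

It remains to extend over $Q$. Identify $U_k$ with $\mathbb R^n$. By Tietze's theorem, extend the displacement $H_t(b,x)-x$ over $Q\times V\times[0,1]$, keeping it zero for $t=0$ and for $x\in\partial V$. Extend it by zero outside $V$. Inequality (4.2) persists for $b$ in a neighborhood of $P$. Finally, replace $t$ by $\chi(b)t$, where $\chi\colon Q\to[0,1]$ equals 1 on $P$ and vanishes outside that neighborhood. ∎

Apply Lemma 4.1 with numbers $\varepsilon_j\le2^{-j}$, to be chosen inductively, obtaining homotopies $H^j$. Write $H_1^j=s_j\circ q$, where $s_j\colon E\to M$ is continuous. Call a map $s\colon E\to M$ *$\varepsilon$-accurate* if
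$$|q(p(y),s(y))-y|<\varepsilon\quad\text{for all }y\in E.$$
By (4.2), $s_j$ is $\varepsilon_j$-accurate.

The homotopy $H_t^j(p(y),s_{j+1}(y))$ consists of $(\varepsilon_j+\varepsilon_{j+1})$-accurate maps. It joins $s_{j+1}$ to the map
$$y\longmapsto s_j\bigl(q(p(y),s_{j+1}(y))\bigr).$$
This last map is as close to $s_j$ as we wish when $\varepsilon_{j+1}$ is small. Since $M$ is a compact ANR, we can choose $\varepsilon_{j+1}$ so that it is homotopic to $s_j$ through $\varepsilon_j$-accurate maps. Concatenating these homotopies gives a map $s\colon E\times[1,\infty)\to M$ with
$$\theta(t):=\max_{y\in E}|q(p(y),s(y,t))-y|\longrightarrow0\qquad(t\to\infty).$$

Extend $s$ over a neighborhood of $E\times[1,\infty)$ in $\ell_2\times[1,\infty)$. Let $r(b,y)$ be the distance from $(b,y)\in Q\times\ell_2$ to the graph $\{(p(y),y):y\in E\}$. By compactness, there are numbers $r_j$ decreasing to 0 with the following property. Whenever $r(b,y)<r_j$ and $1\le t\le j$, the point $s(y,t)$ is defined and
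$$|q(b,s(y,t))-y|<\theta(t)+1/j.\tag{4.3}$$

Choose a continuous function $\zeta\colon(0,r_1)\to[1,\infty)$ that tends to infinity at 0 and satisfies $\zeta\le j$ on $[r_{j+1},r_j)$. Define
$$\rho(b,y)=\begin{cases}q\bigl(b,s(y,\zeta(r(b,y)))\bigr),&0<r(b,y)<r_1,\\ y,&r(b,y)=0.\end{cases}$$
By (4.3), $|\rho(b,y)-y|\to0$ uniformly as $r(b,y)\to0$. Hence $\rho$ is continuous, and clearly $p\rho(b,y)=b$.

So $p$ is a fiberwise ANR. Since $Q$ is an ANR, so is $E$. This proves part 2 and completes the proof of Theorem B. ∎
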